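\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\we{{\mathbf w}}
\def\ee{{\mathbf e}}
\def\one{{\mathbf 1}}
\def\ep{\varepsilon}
\def\lea{\lessapprox}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Plane stationary flows past streamlined obstacles\\ at all Reynolds numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stationary Navier--Stokes flows past a no-slip obstacle in the plane, with a prescribed velocity at infinity, have so far been constructed only at small Reynolds numbers. We construct such flows for every viscosity, at the price of not prescribing the obstacle exactly: every bounded set lies in a compact obstacle for which the problem is solvable. For a flat plate the enlargement becomes thin as the viscosity $\nu$ vanishes. The flows then converge to the uniform stream, the boundary layer is that of Blasius along the whole plate, and the drag is of exact order $\sqrt\nu$.
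\end{abstract}

\section*{Introduction}

Let $K\subset\R^2$ be a compact set with connected complement. The problem of stationary flow past $K$ is
\begin{equation}\label{NS}
\left\{\begin{aligned}
&-\nu\Delta\we+(\we\cdot\nabla)\we+\nabla p=0,\quad \nabla\cdot\we=0\quad\text{in }\R^2\setminus K,\\
&\we|_{\partial K}=0,\qquad \we(z)\to\ee_1\quad\text{as }|z|\to\infty .
\end{aligned}\right.
\end{equation}
Its Reynolds number is $\operatorname{diam}K/\nu$. By a $D$-solution we mean a solution which is smooth outside $K$ and has a single-valued pressure and a finite Dirichlet integral. For irregular $K$, the boundary condition means that $\we$ extends to a field in $W^{1,2}_{\rm loc}(\R^2)$ vanishing quasi-everywhere on $K$.

Leray \cite{L} obtained solutions satisfying all of \eqref{NS} except possibly the condition at infinity. By the work of Gilbarg--Weinberger \cite{GW}, Amick \cite{A} and Korobkov--Pileckas--Russo \cite{KPR1,KPR2}, they are nontrivial and have some limit at infinity. At small Reynolds numbers, Finn and Smith \cite{FS} solved \eqref{NS}, and Korobkov and Ren \cite{KR1,KR2} showed that the solution is unique and that Leray's method produces it. At large Reynolds numbers there is a conditional result of Galdi \cite{G}, which assumes an unproved Liouville theorem. Otherwise the question is open \cite{Y,KZ}. To our knowledge, not even one family of no-slip solutions with unbounded Reynolds numbers and a large solid component was known.

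We construct such solutions by treating part of the obstacle as an unknown.

\begin{theorem}\label{T1}
For every $\nu>0$ and every bounded set $K_0\subset\R^2$ there is a compact set $K\supset K_0$, with connected complement, such that \eqref{NS} has a $D$-solution which is continuous up to $\partial K$.
\end{theorem}

Our main result says that a streamlined obstacle needs only a thin enlargement, and that the resulting flows are the ones predicted by boundary layer theory. Let $I=[0,1]\times\{0\}$ be the flat plate. Let $f$ be the Blasius function \cite{B,We}:
\[
2f'''+ff''=0,\qquad f(0)=f'(0)=0,\qquad f'(\infty)=1 .
\]
We extend $f$ by zero to negative arguments.

\begin{theorem}\label{T2}
For every $\nu>0$ there are a compact set $K_\nu\supset I$, with connected complement, and a $D$-solution $\we_\nu$ of \eqref{NS} with $K=K_\nu$. Both are symmetric about the $x$-axis. As $\nu\to0$ they have the following properties.
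\begin{enumerate}
\item[\rm(a)] For every $\rho\ge1$,
\[
\int_{|z|<\rho}|\we_\nu-\ee_1|^2\le C\nu^{1/4}\rho^{3/2},\qquad
K_\nu\cap\{|z|<\rho\}\subset\{|y|\le C_\rho\nu^{1/8}|\log\nu|\}.
\]
\item[\rm(b)] There are functions $h_\nu$, tending to zero uniformly on $(0,1)$, such that
\[
\int_0^1\sup_{0\le y\le1}\Big|\we_\nu(x,y)-f'\Big(\frac{y-h_\nu(x)}{\sqrt{\nu x}}\Big)\ee_1\Big|\,dx\to0 .
\]
\item[\rm(c)] Let $\mathcal F_\nu$ be the drag on $K_\nu$. Every limit point of $\mathcal F_\nu/\sqrt\nu$ lies between $4\int_0^\infty(f'')^2\approx1.044$ and the Blasius constant $4f''(0)\approx1.328$.
\end{enumerate}
\end{theorem}

These theorems do not settle \eqref{NS} for a prescribed obstacle. Our obstacles are contact sets of a variational inequality and depend on $\nu$. We do not prove that they are connected, smooth, or bounded uniformly in $\nu$. We expect that $K_\nu=I$ and that $\mathcal F_\nu/\sqrt\nu\to4f''(0)$, but we prove neither.

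Steady Prandtl expansions have been justified in \cite{GM,GI,IM}, with forcing or inflow data close to the expansion. Those settings contain neither a leading edge nor a trailing edge. Closer in spirit to our work is Fife's conditional result on unseparated flows \cite{Fi}. Our proof uses no linearization and no approximate solution.

The idea is to require that the stream function $\psi$ be nonnegative in the upper half-plane, and to declare the set $\{\psi=0\}$ solid. Vorticity of one sign is supplied on $I$, and it continues to diffuse inside the solid. This keeps the pressure single-valued. Three identities then do the work.
\begin{itemize}
\item The first is the computation behind Weiss's monotonicity formula \cite{W}. Combined with the vorticity equation, it prevents the loss of the condition at infinity in the invading domains method.
\item The second is modelled on the entropy identities for the thin film equation \cite{BF,DGG}. It bounds the skin friction.
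\item The third compares the velocity with $\sqrt{2\Phi}\,\ee_1$, where $\Phi$ is the Bernoulli pressure, in the spirit of \cite{M,JK}. It shows that the flow in the layer is almost parallel.
\end{itemize}
We also use Amick's function $\Phi-\omega\psi$ from \cite{A}, and the div-curl decomposition of the pressure as in \cite{KR2}.

Section \ref{s1} introduces the free boundary system and Section \ref{s2} solves it. Theorem \ref{T1} is proved in Section \ref{s3}. Section \ref{s4} constructs $K_\nu$. Sections \ref{s5} and \ref{s6} estimate the drag and find good vertical lines. Section \ref{s7} completes the proof of Theorem \ref{T2}.

\section{Notations and preliminaries}\label{s1}

\subsection{Notations}
We write $z=(x,y)=x+iy$, $\HH=\{y>0\}$, $B_r(x_0)=\{z\in\HH:|z-x_0|<r\}$, $B_r=B_r(0)$ and $S_r=\{z\in\overline\HH:|z|=r\}$. Integrals without a differential are taken with respect to area in $\HH$, or to length if the domain is a curve. Integrals with $dx$ alone are taken over the axis, unless a curve is indicated. Constants $C,c>0$ do not depend on $\nu$ or on the parameters $N,R$ below, unless stated otherwise.

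We use standard elliptic theory \cite[Chapters 8, 9]{GT}, the basic theory of the obstacle problem \cite{KS}, and two further facts.
\begin{itemize}
\item[(F1)] A $D$-solution in an exterior plane domain converges uniformly to a constant vector at infinity \cite{KPR1}.
\item[(F2)] If $\nabla\we\in L^2(\R^2)$, then $\Delta p_1=2\det\nabla\we$ has a continuous solution tending to zero at infinity \cite{CLMS}.
\end{itemize}

\subsection{The free boundary system}
Put $\we=(u,v)=(\psi_y,-\psi_x)$. We consider in $\HH$ the system
\begin{equation}\label{FB}
0\le\psi\le y,\qquad \mu:=\Delta\psi=\omega\one_{\{\psi>0\}},\qquad \omega\ge0,\qquad \nu\Delta\omega=\we\cdot\nabla\omega .
\end{equation}
Note that $0\le u(x,0)\le1$. For $N\ge4$ let $\beta(x)=\min\{1,N\operatorname{dist}(x,\R\setminus(0,1))\}$. The boundary value $g=\omega(\cdot,0)$ obeys one of two laws:
\[
{\rm(A)}\quad g=N\beta,\qquad\qquad{\rm(B)}\quad g=N\beta\,u(\cdot,0)^2 .
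\]
Solutions will have $\psi\in W^{2,m}_{\rm loc}(\overline\HH)$ and $\omega\in W^{1,m}_{\rm loc}(\overline\HH)$ for all $m<\infty$. They are smooth where $\psi>0$.

On $\HH\cap\{\psi=0\}$ we have $\we=0$, so $\omega\we=\mu\we$. Hence
\begin{equation}\label{weak}
\nu\int\omega\Delta\varphi+\nu\int g\varphi_y\,dx+\int\mu\,\we\cdot\nabla\varphi=0
\end{equation}
for test functions $\varphi$ vanishing on the axis. The vorticity equation also provides a function $\Phi$ with
\begin{equation}\label{Phi}
\nabla\Phi=\mu\nabla\psi+\nu(\omega_y,-\omega_x).
\end{equation}
With $p=\Phi-\frac12|\we|^2$ this reads
\begin{equation}\label{mom}
(\we\cdot\nabla)\we+\nabla p=\nu(\omega_y,-\omega_x),
\end{equation}
which is the Navier--Stokes system wherever $\psi>0$.

Since $\nu\Delta\Phi-\we\cdot\nabla\Phi=\nu\mu^2$, the function $\Phi$ satisfies the maximum principle. Let $\gamma=\Phi-\omega\psi\le\Phi$. For every constant $c$,
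\[
\nabla(\gamma+c\omega)=(c-\psi)\nabla\omega+\nu(\omega_y,-\omega_x).
\]
Solving for $\nabla\omega$ and taking the curl gives an elliptic equation in divergence form. So $\gamma+c\omega$ satisfies the minimum principle.

Finally, test $\Delta\psi=\mu\ge0$ with a cutoff function, first on $\HH$ and then on $\{\psi<t\}$. Together with Caccioppoli's inequality and $0\le\psi\le y$, this gives
\begin{equation}\label{Carl}
\int_{B_\ell(x_0)}\mu\le C\ell,\qquad \int_{\{\psi=t\}\cap B_\ell(x_0)}|\we|\le C\ell\quad\text{for a.e. }t>0 .
\end{equation}

\subsection{A monotonicity identity}
In polar coordinates $(r,\theta)$ centered at $(x_0,0)$, put
\[
W(x_0)=\int\Big(\frac{\mu\psi}{r^2}+2\Big|\partial_r\frac\psi r\Big|^2\Big).
\]

\begin{lemma}\label{Weiss}
Let $\psi\in W^{2,m}_{\rm loc}(\overline\HH)$, $m>2$, satisfy $0\le\psi\le y$, $\mu=\Delta\psi\ge0$, and $\we\to\ee_1$ at infinity. Then
\[
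W(x_0)=\lim_{\rho\to\infty}\int_{B_\rho(x_0)}\frac{\mu\psi_r}r\le\pi,\qquad
\int_{B_\rho(x_0)}y\mu\le C\rho^2\sqrt{W(x_0)}\quad\text{for all }\rho>0 .
\]
\end{lemma}

\begin{proof}
Put $\phi=\psi/r$ and $t=\log r$. Then $r\mu=\phi_{tt}+2\phi_t+\phi+\phi_{\theta\theta}$. As $t\to-\infty$ and $t\to+\infty$, the function $\phi$ tends in $C^1$ to $u(x_0,0)\sin\theta$ and to $\sin\theta$ respectively. Multiply by $\phi_t$ and by $\phi$, and integrate in $dt\,d\theta$:
\[
\iint r\mu\,\phi_t=2\iint\phi_t^2,\qquad
\iint\big(r\mu\,\phi+\phi_t^2+\phi_\theta^2-\phi^2\big)=\frac\pi2\big(1-u(x_0,0)^2\big).
\]
Since $\psi_r=\phi+\phi_t$ and $\int_0^\pi(\phi_\theta^2-\phi^2)\,d\theta\ge0$, the first claim follows. Multiplying instead by $r^2\sin\theta$ gives
\[
r^2\int_0^\pi\phi_t\sin\theta\,d\theta=\int_{B_r(x_0)}y\mu .
\]
For the second claim, square this and integrate in $t$ over $\rho<r<2\rho$.
\end{proof}

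\section{The invading domains}\label{s2}

We truncate only the vorticity equation. Put $F=\nu\int g\,dx$.

\begin{lemma}\label{trunc}
For $R\ge4$ and either law there is a pair $(\psi,\omega)$ satisfying \eqref{FB}, except that the equation for $\omega$ holds only in $B_R$ and $\omega=0$ for $|z|\ge R$. It satisfies
\begin{gather}
\nu\int|\nabla\we|^2=\nu\int\mu^2\le F,\qquad W(x_0)\le\nu\int\frac{g\,dx}{x-x_0}\quad(x_0<0),\label{EW}\\
\int_{B_\rho}\big(y\mu+|\we-\ee_1|^2\big)\le C\sqrt F\,\rho^{3/2}\qquad(\rho\ge1).\label{far}
\end{gather}
Moreover, for $\rho\ge2$ and $c\in\R$ we have in $B_R\setminus B_\rho$
\begin{equation}\label{ext}
\omega\le\max_{S_\rho}\omega,\qquad\Phi\le\max_{S_\rho}\Phi,\qquad\gamma+c\omega\ge\min_{S_\rho}(\gamma+c\omega).
\end{equation}
\end{lemma}

\begin{proof}
Given $\omega\in C(\overline{B_R})$ with $0\le\omega\le N$, minimize $\int\frac12|\nabla\chi|^2-\int_{B_R}\omega\chi$ over $\chi\in\dot W^{1,2}_0(\HH)$ with $\chi\le y$. The minimizer is the Green potential in $\HH$ of $\mu=\omega\one_{\{\chi<y\}}$. Put $\psi=y-\chi$. Now solve the linear vorticity equation in $B_R$, with the drift and the boundary law determined by $\psi$ and with zero data on $S_R$. The new vorticity again lies between $0$ and $N$. This map is continuous and compact, so Schauder's theorem gives a fixed point.

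On the part of $\partial B_R$ outside $I$, the outer normal derivative of $\omega$ is nonpositive. Therefore, for $\varphi\ge0$ vanishing on $I$, the left side of \eqref{weak} is nonnegative. Take first $\varphi=\chi$. Since $\int\mu\,\we\cdot\nabla\chi=-\int\chi_x\Delta\chi=0$ and $\chi_y\le1$ on the axis, we obtain $\nu\int\mu^2\le F$. Take next $\varphi=\theta$, the polar angle at $x_0<0$. It is harmonic and $\we\cdot\nabla\theta=-\psi_r/r$. Lemma \ref{Weiss} gives the second part of \eqref{EW}.

With $x_0=-\rho$, Lemma \ref{Weiss} now yields $\int_{B_\rho}y\mu\le C\sqrt F\rho^{3/2}$. Consequently
\[
\int_{B_{2\rho}}\chi\le C\rho^3\int\frac{y\mu}{\rho^2+|z|^2}\le C\sqrt F\rho^{5/2}.
\]
Since $0\le\chi\le y$, Caccioppoli's inequality
$\int_{B_\rho}|\nabla\chi|^2\le C\int_{B_{2\rho}}(\chi\mu+\rho^{-2}\chi^2)$
completes the proof of \eqref{far}.

Finally, consider the path in $\partial B_R\setminus I$ from $(\rho,0)$ to $(-\rho,0)$. On it $\gamma+c\omega=\Phi$, and $\Phi$ is monotone by \eqref{Phi} and the sign of the normal derivative of $\omega$. So the values on this path lie between those at its endpoints, which belong to $S_\rho$. The maximum principles give \eqref{ext}.
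\end{proof}

\begin{lemma}\label{limit}
Fix $\nu$. Let $(\psi_j,\omega_j)$ be given by Lemma \ref{trunc}, with $R_j\to\infty$ and arbitrary $N_j$. Suppose that $F_j\to F<\infty$ and that $\omega_j$ is bounded on compact subsets of $\overline\HH\setminus I$. Then a subsequence converges to a solution of \eqref{FB}, for which
\begin{equation}\label{inf}
\we\to\ee_1,\qquad\omega\to0,\qquad\Phi,\gamma\to\tfrac12\qquad\text{as }|z|\to\infty .
\end{equation}
Let $K$ be the union of $I$, the closure of $\HH\cap\{\psi=0\}$, and its mirror image. Then $K$ is compact and its complement is connected. The symmetric extension of $\we$ solves the Navier--Stokes system outside $K$, vanishes on $K\setminus I$, and has drag $2F$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\nu$ and on the sequence. By elliptic estimates, a subsequence of $(\we_j,\omega_j)$ converges locally uniformly in $\overline\HH\setminus I$. The limit satisfies \eqref{FB}, because $\Delta\psi=0$ a.e.\ on $\{\psi=0\}$. It also satisfies $\nabla\we\in L^2$, \eqref{far} and \eqref{ext}. Testing the equation for $\omega_j$ with $\zeta\omega_j$, where $\zeta=0$ in $B_2$ and $\zeta=1$ outside $B_3$, shows that $\nabla\omega\in L^2(\HH\setminus B_3)$.

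Hence there are radii $\rho_k\to\infty$ with
\[
\int_{S_{\rho_k}}|\we-\ee_1|^2\le C\rho_k^{1/2},\qquad
\int_{S_{\rho_k}}\big(|\nabla\we|^2+|\nabla\omega|^2\big)\le C\rho_k^{-1}.
\]
By one-dimensional interpolation, $\we\to\ee_1$ uniformly on these arcs. So $\omega=\mu$ on them for large $k$, and the same interpolation gives $\max_{S_{\rho_k}}\omega\to0$. By \eqref{ext}, $\omega\to0$ at infinity. Also $\Phi$ is bounded outside $B_2$, by \eqref{ext} and $\gamma\le\Phi$.

Extend $\psi,\omega$ oddly and $p$ evenly. By \eqref{mom}, $\Delta p=2\det\nabla\we$ for $|z|>2$. With $p_1$ from (F2), the function $p-p_1$ is harmonic there. It is bounded on the circles $|z|=\rho_k$, hence bounded near infinity, so it has a limit. We normalize $p\to0$. Then $\Phi\to\frac12$ on $S_{\rho_k}$, and \eqref{ext} gives $\limsup\Phi\le\frac12$. Since $\psi\le\rho_k$ on $S_{\rho_k}$, \eqref{ext} also gives
\[
\gamma+\rho_k\omega\ge\min_{S_{\rho_k}}\Phi\qquad\text{outside }B_{\rho_k}.
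\]
Thus $\liminf\gamma\ge\frac12$. It follows that $\Phi,\gamma\to\frac12$ and $|\we|\to1$. In particular $K$ is bounded.

Outside $K$, \eqref{mom} is the Navier--Stokes system, and (F1) gives $\we\to\ee_1$. As $\psi$ is subharmonic, $\{\psi>0\}$ has no bounded component, so $\R^2\setminus K$ is connected.

To compute the drag, write the first component of \eqref{mom} as $\dv(u\we+p\ee_1-\nu\omega\ee_2)=0$. For the $j$-th solution, the flux of this field through $S_\rho$ is $-F_j$. Let $j\to\infty$. For large $\rho$, the limit is the usual momentum flux through $S_\rho$. Indeed, the viscous stress differs from $\nu\omega\ee_2$ by $2\nu(-v_y,v_x)$, whose flux is zero. Adding the lower half-plane gives the drag $2F$.
\end{proof}

For fixed $N$ we have $0\le\omega_j\le N$, so the lemma applies along a subsequence, and the convergence is locally uniform in $\overline\HH$. The limit obeys the boundary law, \eqref{EW}, \eqref{far} and \eqref{inf}. We call it a \emph{half-plane solution}.

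\section{Proof of Theorem \ref{T1}}\label{s3}

The next lemma says that large vorticity creates a solid.

\begin{lemma}\label{solid}
For every $M\ge1$ there is $C_M$ with the following property. If a solution of \eqref{FB} satisfies $\ell\,\omega(x_0,\ell)\ge C_M$ for some $0<\ell\le M\nu$, then $\psi=0$ in $B_{8\ell}(x_0)$.
\end{lemma}

\begin{proof}
Replacing $\psi,\omega,\nu$ by $\psi(x_0+\ell z)/\ell$, $\ell\omega(x_0+\ell z)$, $\nu/\ell$, we may assume $x_0=0$, $\ell=1$, $\nu\ge1/M$. The vorticity equation has the form
\begin{equation}\label{divf}
\dv\big(\nu\nabla\omega+\psi(\omega_y,-\omega_x)\big)=0 .
\end{equation}
It is uniformly elliptic on bounded sets, because $0\le\psi\le y$. Let $m=\omega(0,1)\ge1$. A chain of Harnack inequalities gives $\omega\ge cmy^k$ in $(-15,15)\times(0,15)$, where $c,k>0$ depend only on $M$.

Suppose that $\psi(z)>0$, where $|x|\le10$ and $y\le8$. Let $D$ be the disc with center $z$ and radius $y/2$. The function $\psi-\frac14(\inf_D\omega)|\cdot-z|^2$ is subharmonic in $D\cap\{\psi>0\}$, so
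\begin{equation}\label{nondeg}
\sup_D\psi\ge cmy^{k+2}.
\end{equation}
Since $\psi\le y$, it follows that $\psi=0$ on $[-10,10]\times[h_0,8]$, where $h_0=(C/m)^{1/(k+1)}$.

Assume now that $\psi=0$ on $[-X,X]\times[h,8]$, with $X\le10$ and $h\le h_0$. Comparison with a multiple of $\cos(y/h)\cosh(x/h)$ gives
\begin{equation}\label{strip}
\psi\le4h\,e^{-(X-|x|)/h}\qquad(|x|\le X,\ 0\le y\le h).
\end{equation}
If $m$ is large, this contradicts \eqref{nondeg} at all points with $|x|\le X-2\sqrt h$ and $h/2\le y\le h$. So we may replace $(X,h)$ by $(X-2\sqrt h,h/2)$ and iterate. The total loss in $X$ is at most $7\sqrt{h_0}\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $\ell\ge1$ with $K_0\subset\{|z-\frac12|<8\ell\}$. Take a half-plane solution with law (A). The function $\omega/N$ solves \eqref{divf}, takes values in $[0,1]$, and equals $1$ on $[\frac14,\frac34]\times\{0\}$. Boundary H\"older continuity and Harnack's inequality give $\omega(\frac12,\ell)\ge c(\nu,\ell)N$. For large $N$, Lemma \ref{solid} shows that $\psi=0$ in $B_{8\ell}(\frac12)$. So $K$ contains $K_0$ and a neighbourhood of $I$. Lemma \ref{limit} gives the theorem.
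\end{proof}

\section{Pointwise estimates and the obstacles $K_\nu$}\label{s4}

From now on $(\psi,\omega)$ is a half-plane solution with law (B).

\begin{lemma}\label{visc}
We have $\omega\le C/\min(y,\nu)$ in $\HH$, and $|\we|\le C$ for $y\le3\nu$. For every $x_0$,
\begin{equation}\label{locg}
\int_{x_0-\nu}^{x_0+\nu}\Big(g+\frac1\nu\int_0^\nu\omega\,dy\Big)dx\le C .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{inf} and the maximum principle in $\{y>\nu\}$, the function $\min(y,\nu)\,\omega$ attains its maximum at a point $(x_0,\ell)$ with $0<\ell\le\nu$. Suppose that this maximum exceeds the constant $C_1$ of Lemma \ref{solid}. Then $\psi=0$ in $B_{8\ell}(x_0)$. So $\omega$ is positive and harmonic there, and by (B) it vanishes on the diameter. On the vertical radius, the Poisson kernel of the unit half-disc with pole $e^{i\alpha}$ is proportional to
\[
\frac{y(1-y^2)}{(1+y^2)^2-4y^2\sin^2\alpha},
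\]
which increases for $y\le\frac14$. Hence $\omega(x_0,2\ell)>\omega(x_0,\ell)$, a contradiction. This proves the first bound. The second follows from $0\le\psi\le y$, $0\le\Delta\psi\le C/y$ and the interior gradient estimate.

For \eqref{locg}, rescale to $\nu=1$, $x_0=0$. Use \eqref{weak} with $\varphi=a(y)/\cosh(x/2)$, where $a$ is smooth, $a=y+y^2$ on $[0,1]$ and $a=0$ for $y\ge2$. For $y\le1$ we have $\Delta\varphi\ge1/\cosh(x/2)$. The integral of $\omega\Delta\varphi$ over $\{y\ge1\}$ and the convective term are bounded, by the first two claims and \eqref{Carl}.
\end{proof}

\textbf{Definition of $K_\nu$ and $\we_\nu$.} Fix $\nu$ and let $N\to\infty$. By Lemma \ref{visc}, $F$ stays bounded and $\omega$ is bounded in $L^1_{\rm loc}(\overline\HH)$. Local estimates for \eqref{divf} then bound $\omega$ on compact subsets of $\overline\HH\setminus I$. Approximating each half-plane solution by a truncated one, we can apply Lemma \ref{limit}. Call the resulting set and velocity $K_\nu$ and $\we_\nu$. Since $\int\beta u^2dx=F/(\nu N)\to0$, the trace of $\we_\nu$ on $I$ is zero. So $\we_\nu$ is a $D$-solution of \eqref{NS}. This proves the existence part of Theorem \ref{T2}.

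\medskip
It remains to study half-plane solutions as $\nu\to0$, uniformly in $N\ge\nu^{-2}$. Let $\nu$ be small and $\Lambda=|\log\nu|$. We write $X\lea X'$ for $X\le C\Lambda^CX'$.

\begin{lemma}\label{point}
We have $|\Phi|\le C\Lambda$ for $y\ge\nu$, $\ \omega\psi\le C\Lambda$ in $\HH$, and $|\we|\le C_\rho\Lambda$ for $y\le\rho$.
\end{lemma}

\begin{proof}
Multiply \eqref{Phi} by $\nabla\log|z-x_0|$ and integrate. Lemma \ref{Weiss} and \eqref{inf} give
\[
\pi\big(\tfrac12-\Phi(x_0,0)\big)=W(x_0)-\nu\ {\rm p.v.}\!\int\frac{g\,dx}{x-x_0},\qquad0\le W\le\pi .
\]
Let $\eta(x)$ be a standard mollifier at scale $\nu$, centered at any $x_1$. Its Hilbert transform is $O\big((\nu+|x-x_1|)^{-1}\big)$. So \eqref{locg} implies $|\int\eta\,\Phi(x,0)\,dx|\le C\Lambda$. Since $\Phi_y=\mu u-\nu\omega_x$, Lemma \ref{visc} gives the same bound for $\int\eta\,\Phi(x,\nu)\,dx$. On the line $y=\nu$, interior estimates give $|\nabla\Phi|\le C/\nu$. Hence $|\Phi|+|\gamma|\le C\Lambda$ on that line. By the maximum principles and \eqref{inf},
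\[
-C\Lambda\le\gamma\le\Phi\le C\Lambda\qquad(y\ge\nu).
\]
This proves the first two claims, since $\omega\psi=\Phi-\gamma$, and $\omega\psi\le C$ for $y\le\nu$.

Put $w=u-iv$. Then $\partial_{\bar z}w=i\mu/2$, and \eqref{Phi} becomes
\[
\partial_{\bar z}(w^2)=-2\partial_z(\Phi-i\nu\omega).
\]
Let $3\nu\le y_0\le\rho$. Test this identity with $\zeta(|z-z_0|)/(z-z_0)$, where $\zeta$ is a standard cutoff equal to $1$ on $[\nu/2,y_0/4]$ and supported in $[\nu/4,y_0/2]$. The mean of $|w|^2$ over $|z-z_0|<y_0/2$ is bounded, by Caccioppoli's inequality. We find that a weighted mean of $w^2$ over $|z-z_0|\le\nu/2$ is $O(\Lambda^2)$. Since $|\Delta\psi|\le C/\nu$ in the larger disc, the log-Lipschitz estimate shows that $w$ oscillates by $O(\Lambda)$ in the smaller one. So $|w(z_0)|^2\le C_\rho(\Lambda^2+\Lambda|w(z_0)|)$.
\end{proof}

\section{The skin friction and the total drag}\label{s5}

Let $\ell\ge\nu$ and $[x_0-\ell,x_0+\ell]\subset[\nu,1-\nu]$. A \emph{cutoff at scale $\ell$} is a function $\eta=\zeta^2$, where $\zeta\ge0$ is even in $y$, is supported in $|z-x_0|<\ell$, and satisfies $|D^j\zeta|\le C\ell^{-j}$ for $j\le2$. Put $\kappa=1/(2N)$, $s=\psi+\kappa$, and
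\[
P(S)=S^{-3/2}\int_{\{s=S\}}\eta|\we|^3 .
\]
The divergence theorem gives
\[
S^{3/2}P(S)=\int\eta u^3dx+\int_{\{s<S\}}\dv(\eta|\we|^2\nabla\psi).
\]
So $P$ extends continuously to $[\kappa,\infty)$, and by (B)
\begin{equation}\label{P0}
P(\kappa)=\int\eta\,(2g)^{3/2}dx .
\end{equation}
The next lemma says that $P$ is almost increasing.

\begin{lemma}\label{film}
Let $b=1+\ell^{-1}\int_{B_\ell(x_0)}\mu|\we|$. For $\kappa\le S_1\le S$,
\[
\sqrt{P(S_1)}\le\sqrt{P(S)}+C\big(b\sqrt S/\nu\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For a smooth function $a=a(s)\ge0$ put $\mathcal La=a''+a'/s-a/(4s^2)$ and
\[
\mathbf X=\tfrac23a\,(\mu\nabla\psi-D^2\psi\,\nabla\psi)+\tfrac13(a'+a/s)|\we|^2\nabla\psi .
\]
Direct differentiation gives
\begin{multline*}
\mu(a\mu+a'|\we|^2)=\dv\mathbf X-\tfrac13(\mathcal La)|\we|^4\\
+\frac a3\Big(\mu-\frac{|\we|^2}{2s}\Big)^2+\frac{2a}3\Big|D^2\psi-\frac{\nabla\psi\otimes\nabla\psi}{2s}\Big|^2 .
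\end{multline*}
On the axis $\psi_x=\psi_{xx}=0$, so $X_2=\frac13(a'+a/s)u^3$ there. The integrated form of these identities holds for our $\psi$, by mollifying its odd extension.

Use \eqref{weak} with $\varphi=\eta A(s)$, where $A(s)=\int_\kappa^sa$. Since $\Delta\varphi=0$ a.e.\ on $\{\psi=0\}$,
\begin{multline*}
\int\eta\mu(a\mu+a'|\we|^2)+2\int a\mu\nabla\psi\cdot\nabla\eta\\
+\int\mu A\Big(\Delta\eta+\frac{\we\cdot\nabla\eta}\nu\Big)+Na(\kappa)\int\eta u^3dx=0 .
\end{multline*}
Insert the previous identity and drop the two squares. In the terms containing both $\nabla\eta$ and $D^2\psi$, integrate by parts, using
\[
\mu\nabla\psi=\dv(\nabla\psi\otimes\nabla\psi)-\tfrac12\nabla|\we|^2,\qquad D^2\psi\nabla\psi=\tfrac12\nabla|\we|^2 .
\]
No further boundary terms arise, since $\eta_y=\psi_x=0$ on the axis. We obtain
\begin{multline*}
\Big[Na-\frac{a'+a/s}3\Big]_{s=\kappa}\int\eta u^3dx\le\frac13\int\eta(\mathcal La)|\we|^4
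+\int\mu A\Big(|\Delta\eta|+\frac{|\we||\nabla\eta|}\nu\Big)\\
+C\int\Big((|a'|+a/s)|\we|^3|\nabla\eta|+a|\we|^2|D^2\eta|\Big).
\end{multline*}

Let $a_S=(s^{-1/2}-s^{1/2}/S)_+$. Then $\mathcal La_S$ is the point mass $S^{-3/2}$ at $S$. For $\kappa<S_1<S$ we may take $a=a_S-a_{S_1}$, by approximation. Near $\kappa$ this is a multiple of $s^{1/2}$, so the bracket on the left vanishes. Moreover $0\le a\le s^{-1/2}$, $|a'|\le Cs^{-3/2}$ and $A\le2\sqrt S$.

Let $P_*=\max_{[\kappa,S]}P$. By the coarea formula, the Cauchy--Schwarz inequality and \eqref{Carl}, the last integral is at most $C(P_*\sqrt S/\ell)^{1/2}+C\sqrt S/\ell$. Since $\ell\ge\nu$, taking the supremum over $S_1$ gives
\[
P_*\le P(S)+C\big(P_*b\sqrt S/\nu\big)^{1/2}+Cb\sqrt S/\nu .
\]
This implies the claim.
\end{proof}

We now fix the parameters used in the rest of the paper:
\[
\delta=\sqrt\nu,\qquad\sigma=\nu^{1/40},\qquad t_0=\sigma\delta,\qquad L=\sigma^3,\qquad\tau=\sigma^{1/4},\qquad\ep=\tau^{1/8}.
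\]
Let $J_\ell=[0,\ell]\cup[1-\ell,1]$.

\begin{corollary}\label{crude}
\begin{enumerate}
\item[\rm(i)] For $\nu\le\ell\le1$ we have $\nu\int_{J_\ell}g\,dx\le C\Lambda^2\sqrt{\nu\ell}$. In particular $F\le C\Lambda^2\sqrt\nu$.
\item[\rm(ii)] We have $\psi\ge y/2$ in $B_\rho\cap\{y\ge C_\rho\Lambda\nu^{1/8}\}$.
\item[\rm(iii)] For a.e.\ $t\in(0,8t_0)$, the set $\Sigma_t=\{\psi=t\}\cap([-\sigma^2,1+\sigma^2]\times[0,2])$ satisfies
\[
\int_{\Sigma_t}|\we|^3\lea\sigma^{3/2},\qquad\int_{\Sigma_t}|\we|^2\lea\sigma^{3/4}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma \ref{film} with $S=\sqrt{\nu\ell}$. By Lemma \ref{point} and \eqref{Carl},
\begin{equation}\label{Pcrude}
P(S_1)\le C\Lambda^2\ell(\nu\ell)^{-3/4}\qquad(\kappa\le S_1\le\sqrt{\nu\ell}).
\end{equation}
Cover $(0,1)$ by Whitney intervals, down to length comparable to $\nu$. On these use \eqref{P0}, \eqref{Pcrude} and H\"older's inequality. On the two remaining end pieces use \eqref{locg}. Summation gives (i).

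Suppose that $\psi(x_1,y_1)\le y_1/2$ at a point of $B_\rho$. Then $\psi(x,y_1)\le3y_1/4$ for $|x-x_1|\le y_1/(C_\rho\Lambda)$. For these $x$ we have $\int_0^{y_1}(1-u)^2dy\ge y_1/16$. So $y_1^2\le C_\rho\Lambda\sqrt F$ by \eqref{far}, which proves (ii).

By (ii), $\Sigma_t$ lies at heights much smaller than $\sigma^2$. Sum \eqref{Pcrude} over the Whitney intervals with $\ell\ge100\sigma^2$. On the end pieces use Lemma \ref{point} and \eqref{Carl}. This gives the first bound in (iii). The second follows from the first and \eqref{Carl}.
\end{proof}

\section{The Bernoulli pressure and good vertical lines}\label{s6}

Let
\[
Q=[0,1]^2,\qquad Q_1=[-L,1+L]\times[0,\tfrac32],\qquad Q_2=[-1,2]\times[0,2].
\]
Let $Y=C\Lambda\sigma^5$ be the height in Corollary \ref{crude}(ii) for $\rho=3$. The bound $|\we|\le C\Lambda$ will be used without comment.

\begin{lemma}\label{fisher}
For $t_0\le t\le\delta$,
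\[
\int_{Q_2\cap\{\psi>t\}}\frac{|\nabla\omega|^2}{1+\omega}\lea t^{-2},\qquad\int_{Q_2\cap\{\psi>t\}}|\nabla\omega|\lea t^{-1}.
\]
\end{lemma}

\begin{proof}
The function $e=(1+\omega)\log(1+\omega)-\omega$ satisfies
\[
\nu\Delta e-\we\cdot\nabla e=\nu|\nabla\omega|^2/(1+\omega).
\]
Multiply by $\eta\,k(\psi)$, where $\eta$ is a fixed cutoff for $Q_2$ and $k$ rises from $0$ to $1$ on $[t/2,t]$. On the support we have $e\le C\Lambda\mu$. By Lemma \ref{point}, $|\Delta(\eta k)|\lea t^{-2}$. Also $|\we\cdot\nabla(\eta k)|=|k\,\we\cdot\nabla\eta|\lea1$. Now \eqref{Carl} gives the first bound, and the Cauchy--Schwarz inequality gives the second.
\end{proof}

By \eqref{Phi}, \eqref{far}, Corollary \ref{crude} and Lemma \ref{fisher}, the integral of $|\nabla\Phi|$ over $Q_2\cap\{y>Y\}$ is $\lea\sqrt F/Y+\delta\lea\sigma^5$. By Poincar\'e's inequality, we can therefore add a constant of size $O(\Lambda)$ to $\Phi$ and $p$ so that
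\begin{equation}\label{outer}
\int_{Q_2}|\we-\ee_1|+\int_{Q_2\cap\{\psi>t_0\}}\big(|\Phi-\tfrac12|+|p|\big)\lea\sigma^5 .
\end{equation}
We use this normalization from now on. Define
\[
q=\sqrt{\max(2\Phi,\tau^2)},\qquad E=\{q>\tau\},\qquad d=\one_E\,\frac{|\we-q\ee_1|}q+\one_{E^c}.
\]
By \eqref{Phi}, almost everywhere
\begin{equation}\label{dq}
|\nabla q-\mu\ee_2|\le\mu d+\frac\nu\tau|\nabla\omega|,\qquad|\we\cdot\nabla q-\nu\omega_y|\le\nu d\,|\nabla\omega| .
\end{equation}

\begin{lemma}\label{sos}
We have
\[
\int_{Q_1\cap\{\psi>3t_0\}}(1+\mu)d^2\lea\tau,\qquad\int_{Q_1\cap\{\psi<4t_0\}}\mu\lea\tau .
\]
\end{lemma}

\begin{proof}
The bound for $\int d^2$ follows from \eqref{outer}. For the rest, consider the windows $\Pi=(x_i-2L,x_i+2L)\times(0,2)$, where $x_i=iL$ and $0\le i\le\lceil1/L\rceil$. Sums below run over these windows. Choose a level $t$ in $(t_0,2t_0)$ for the first claim, and in $(4t_0,8t_0)$ for the second. By Sard's theorem, the coarea formula and Lemma \ref{fisher}, we can arrange that the level set is regular, meets the sides of all windows transversally, satisfies Corollary \ref{crude}(iii), and has
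\begin{equation}\label{TV}
\nu\int_{Q_2\cap\{\psi=t\}}|\nabla\omega|\lea\nu t_0^{-2}=\sigma^{-2}.
\end{equation}

\textsc{Step 1.} \emph{Geometry.} Let $\mathcal O$ be the component of $\Pi\cap\{\psi>t\}$ containing $\Pi\cap\{y\ge Y\}$. On any other component, the barrier used for \eqref{strip} gives $\psi-t\le4Ye^{-L/Y}<t_0$ for $|x-x_i|\le L$. So in this middle part of the window, $\mathcal O$ contains $\{\psi>t+t_0\}$.

Orient $\Gamma=\Pi\cap\partial\mathcal O$ along $\we$. Exactly one component of $\Gamma$ joins the two sides of $\Pi$. Indeed, $\Gamma$ separates the top of $\Pi$ from the bottom, and $\mathcal O$ lies above every such component. This component runs from left to right. All others are closed curves, or arcs with both ends on the same side.

Let $\eta=\alpha(x)\alpha_0(y)$, where $\alpha$ is a standard cutoff for $|x-x_i|\le L$ supported in $|x-x_i|<2L$, and $\alpha_0$ is one for $[0,\frac32]$ supported in $[0,2)$. Let $\Phi_*$ be a value of $\Phi$ on the component joining the two sides. By \eqref{Phi}, the total variation of $\Phi$ along $\Gamma$ is at most $T=\nu\int_\Gamma|\nabla\omega|$. For a Lipschitz function $H$, integration by parts on each component gives
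\begin{equation}\label{HPhi}
\int_\Gamma\alpha H(\Phi)\,dx=H(\Phi_*)\int\alpha\,dx+O\big(LT\operatorname{Lip}H\big).
\end{equation}
By \eqref{TV}, $\sum LT\lea\sigma$.

\textsc{Step 2.} \emph{The Bernoulli pressure on $\Gamma$.} Integrate the equation $\dv(v\we+p\ee_2)=-\nu\omega_x$ against $\eta$ over $\mathcal O$. Since $\we$ is tangent to $\Gamma$,
\[
\Big|\int_\Gamma\alpha p\,dx\Big|\le\nu\int_{\mathcal O}|\nabla\omega|+\frac CL\int_{\mathcal O}\big(|v||\we|+|p|\big).
\]
By Lemma \ref{fisher} and \eqref{outer}, the sum of the right sides is $\lea\sigma^2$. Corollary \ref{crude}(iii) and \eqref{HPhi} with $H(\Phi)=\Phi$ then give $\sum L|\Phi_*|\lea\sigma^{3/4}\le\tau^2$. Applying \eqref{HPhi} with $H(\Phi)=q^2$, we obtain
\begin{equation}\label{q2}
\sum\Big|\int_\Gamma\alpha q^2\,dx\Big|\lea\tau^2 .
\end{equation}

\textsc{Step 3.} \emph{A sum of squares.} Put $\mathbf V=q\nabla\psi-q^2\ee_2$. By \eqref{Phi},
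\[
\dv\mathbf V=\one_E\frac\mu q|\we-q\ee_1|^2+\one_{E^c}\tau\mu+O\Big(\frac{\Lambda\nu}\tau|\nabla\omega|\Big).
\]
The first two terms add up to $q\mu d^2\ge\tau\mu d^2$. Integrate against $\eta$ over $\mathcal O$. The outer normal on $\Gamma$ is $-\nabla\psi/|\we|$, so
\[
\tau\int_{\mathcal O}\eta\mu d^2+\tau\int_\Gamma\alpha|\we|\le\int_\Gamma\alpha q^2dx+\frac CL\int_{\mathcal O}|\mathbf V|+\frac{C\Lambda\nu}\tau\int_{\mathcal O}|\nabla\omega| .
\]
We have $|\mathbf V|\lea|\we-\ee_1|+|\Phi-\frac12|$. So the sum of the right sides is $\lea\tau^2$, by \eqref{q2}, \eqref{outer} and Lemma \ref{fisher}. With Step 1, this proves the first claim. It also gives $\sum\int_\Gamma\alpha|\we|\lea\tau$. Since $u\ge0$ on the axis,
\[
\sum\int_{\Pi\setminus\mathcal O}\eta\mu\le\sum\Big(\int_\Gamma\alpha|\we|+\frac CL\int_{\Pi\setminus\mathcal O}|\we|\Big)\lea\tau+\frac YL\lea\tau .
\]
This proves the second claim.
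\end{proof}

\begin{lemma}\label{good}
Outside a set of measure $\lea\ep$, every $x\in(0,1)$ is \emph{good} in the following sense. There is $h=h(x)\in(0,1)$ such that $|\we(x,y)|\le5\ep$ for $y\le h$, while for $h\le y\le1$
\begin{equation}\label{line}
u>0,\qquad\we(x,y)=\Big(\int_h^y\mu\,dy'\Big)\ee_1+O(\ep),\qquad\int_h^1\mu\,dy=1+O(\ep).
\end{equation}
The set $\mathcal G=\{x\text{ good},\ h(x)\le y\le1\}$ satisfies
\begin{equation}\label{bad}
\int_{Q\setminus\mathcal G}\mu\lea\ep,\qquad\int_{(Q\setminus\mathcal G)\cap\{\psi<\delta\}}|\we|^2\lea\ep\delta .
\end{equation}
\end{lemma}

\begin{proof}
\textsc{Step 1.} Let $k$ increase from $0$ to $1$ on $[3t_0,4t_0]$, with $k'\le2/t_0$. Put $\tilde q=k(\psi)q$ and $Z=w^2(w-\tilde q)$, where $w=u-iv$. On the axis $Z=u^3$, so we may extend it by $Z(\bar z)=\overline{Z(z)}$. From $\partial_{\bar z}w=i\mu/2$ and \eqref{dq},
\[
|\partial_{\bar z}Z|\lea\mu\one_{\{\psi<4t_0\}}+\Big(\mu d+\frac\nu\tau|\nabla\omega|\Big)\one_{\{\psi>3t_0\}}+k'(\psi)|\we|^3 .
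\]
By Lemmas \ref{fisher} and \ref{sos} and Corollary \ref{crude}(iii), its norm in $L^1(Q_1)$ is $\lea\tau^{1/2}$. By \eqref{outer}, $\int_{Q_1}|Z|\lea\sigma^5$.

Let $\eta=\alpha(x)\alpha_0(|y|)$ be a standard cutoff, equal to $1$ on $Q$ and supported in $Q_1$ and its mirror image. Then $G=\partial_{\bar z}(\eta Z)$ has $\|G\|_1\lea\tau^{1/2}$. Crudely, $\|G\|_2\le\nu^{-2}$, by \eqref{EW} and Lemmas \ref{visc} and \ref{fisher}. Split the Cauchy integral of $G$ at $|z-z'|=\nu^6$. For the far part use $|z-z'|\ge\max(\nu^6,|x-x'|)$. For the near part use the Cauchy--Schwarz inequality in $y'$. This gives
\[
\int_0^1\sup_{0\le y\le1}|Z|\,dx\le C\Lambda\|G\|_1+C\nu^3\|G\|_2\lea\tau^{1/2}=\ep^4 .
\]

\textsc{Step 2.} Fix a regular level $t_1\in(4t_0,5t_0)$ satisfying Corollary \ref{crude}(iii). Call $x$ good if on $\{x\}\times[0,1]$ we have
\[
|Z|\le\ep^3,\qquad\int_{\{\psi>3t_0\}}|q_y-\mu|\,dy\le\ep,\qquad\int_{1/2}^1\big(|q-1|+|\we-\ee_1|+\mu\big)dy\le\ep,
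\]
and $|\we|\le\ep$ wherever $\psi=t_1$. The remaining $x$ have measure $\lea\ep$. This follows from Step 1, \eqref{dq}, \eqref{outer}, \eqref{far}, Lemmas \ref{fisher} and \ref{sos}, and Corollary \ref{crude}(iii).

At each point of a good line, either $|\we|\le\ep$ or $|\we-\tilde q\ee_1|\le\ep$. In particular $|\we(x,0)|\le\ep$. Let $h$ be the first height at which $|\we|=5\ep$. There $\tilde q\ge4\ep$ and $u\ge3\ep$. Go upwards from $h$. As long as $u>\ep$, the function $k(\psi)$ does not decrease and $q$ drops by at most $\ep$. Hence $\tilde q\ge3\ep$ and $u\ge2\ep$. So $u\ge2\ep$ on all of $[h,1]$. The level $t_1$ is not met there, and therefore $\tilde q=q$ on $[h,1]$. Since $q(x,h)\le6\ep$ and $q(x,1)=1+O(\ep)$, we obtain \eqref{line}.

\textsc{Step 3.} By \eqref{outer},
\[
\int\eta\mu+\int\eta u\,dx=-\int\nabla\psi\cdot\nabla\eta\le1+\ep .
\]
By \eqref{line}, $1-\int_{\mathcal G}\mu\lea\ep$. Hence $\int_{\HH\setminus\mathcal G}\eta\mu+\int\eta u\,dx\lea\ep$, which contains the first part of \eqref{bad}. Next,
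\[
\int_{\{\psi<\delta\}}\eta|\we|^2=\int\eta(\delta-\psi)_+\mu+\delta\int\eta u\,dx+\int(\delta-\psi)_+\nabla\psi\cdot\nabla\eta .
\]
The last two terms are $\lea\ep\delta$, and so is the part of the first term outside $\mathcal G$. On a good line, integration by parts and \eqref{line} give
\[
\int_h^1(\delta-\psi)_+\mu\,dy=\int_h^1\one_{\{\psi<\delta\}}u^2dy+O(\ep\delta).
\]
Subtraction gives the second part of \eqref{bad}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s7}

Take any sequence of half-plane solutions with $\nu\to0$ and $N\ge\nu^{-2}$. We pass to subsequences freely. Define the velocity profile in von Mises variables by
\[
U_\nu(x,\xi)=\int_{h(x)}^1\mu\,\one_{\{\psi\le\delta\xi\}}\,dy\qquad(\xi\ge0)
\]
for good $x$, and by $U_\nu=0$ otherwise. It is nondecreasing in $\xi$, and $0\le U_\nu\le1+O(\ep)$. By \eqref{line},
\begin{equation}\label{wU}
\we=U_\nu(x,\psi/\delta)\,\ee_1+O(\ep)\qquad\text{on }\mathcal G .
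\end{equation}

\textsc{Step 1.} \emph{Removing the logarithms.} Let $\eta$ be a cutoff at scale $\ell\ge\ep^{1/2}$. On $\mathcal G$ we have $|\we|\le2$. So \eqref{Carl} and \eqref{bad} give $b\le C$ in Lemma \ref{film}. They also show that the mean of $S^{3/2}P(S)$ over $\frac12\sqrt{\nu\ell}<S<\sqrt{\nu\ell}$ is at most $C\ell+C\Lambda^C\ep\ell^{-1/2}\le C\ell$. Hence
\begin{equation}\label{Pfine}
P(S_1)\le C\ell(\nu\ell)^{-3/4}\qquad(\kappa\le S_1\le\tfrac12\sqrt{\nu\ell}).
\end{equation}
By \eqref{P0}, $\delta g$ is bounded in $L^{3/2}_{\rm loc}(0,1)$. Using Corollary \ref{crude}(i) for the scales below $\ep^{1/2}$, we get for every fixed $\ell\in(0,1]$
\begin{equation}\label{ends}
\limsup_{\nu\to0}\int_{J_\ell}\delta g\,dx\le C\sqrt\ell .
\end{equation}

\textsc{Step 2.} \emph{The limit equation.} Let $\varrho\in C_c^\infty(0,\infty)$ and
\[
m(x)=\delta^{-1}\int_0^1\varrho(\psi/\delta)\,qu\,dy .
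\]
In this step, $o(1)$ refers to $L^1(0,1)$. Since $\we\cdot\nabla\psi=0$, we have $m'=\delta^{-1}\int_0^1\varrho\,\we\cdot\nabla q\,dy$. By Lemmas \ref{fisher} and \ref{sos},
\[
\delta\int_Q|\varrho|\,d\,|\nabla\omega|\le\delta\Big(\int_Q|\varrho|(1+\mu)d^2\Big)^{1/2}\Big(\int_Q|\varrho|\frac{|\nabla\omega|^2}{1+\omega}\Big)^{1/2}\le C_\varrho\Lambda^C\tau^{1/2}.
\]
So \eqref{dq}, \eqref{bad} and \eqref{wU} give
\begin{align*}
m'&=\delta\int_0^1\varrho\,\omega_y\,dy+o(1)=-\int_0^1\varrho'\mu u\,dy+o(1)\\
&=\frac12\int_0^\infty\varrho''U_\nu^2\,d\xi+o(1).
\end{align*}
On the other hand, let $\Theta(\xi)=\int_0^\xi\varrho$. Integrating by parts and replacing $q_y$ by $\mu$,
\[
m=q(x,1)\Theta(\infty)-\int_0^1q_y\,\Theta(\psi/\delta)\,dy=\int_0^\infty\varrho\,U_\nu\,d\xi+o(1).
\]
Since $m$ is bounded in $W^{1,1}(0,1)$, the functions $\int\varrho\,U_\nu\,d\xi$ are precompact in $L^1(0,1)$. As $U_\nu$ is bounded and monotone in $\xi$, a subsequence converges in $L^1_{\rm loc}$ and a.e. The limit $U$ is nondecreasing in $\xi$, takes values in $[0,1]$, and solves
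\begin{equation}\label{pme}
U_x=\tfrac12(U^2)_{\xi\xi}\qquad\text{in }\mathcal D'\big((0,1)\times(0,\infty)\big).
\end{equation}

\textsc{Step 3.} \emph{Boundary and initial values.} Fix a cutoff $\eta$ at some scale $\ell$, and let $\varrho\in C_c(0,1)$. By \eqref{bad} and \eqref{wU},
\begin{equation}\label{Plim}
\frac1\delta\int\eta\,\varrho(\psi/\delta)|\we|^4\to\iint\eta(x,0)\varrho(\xi)\,U^3\,d\xi\,dx .
\end{equation}
With \eqref{Pfine} and the coarea formula, this gives $\int\eta\,U^3dx\le C_\eta\xi^{3/2}$ for small $\xi$. Thus $U(x,0+)=0$ for a.e.\ $x$.

Next, by \eqref{EW} and \eqref{ends},
\[
\limsup_{\nu\to0}\frac1\delta\int_{[0,\ell]^2}\psi\mu\le C\ell^2\limsup_{\nu\to0}\int\frac{\delta g\,dx}{x+\ell}\le C\ell^{3/2}.
\]
On good lines $\int_0^\Xi(1-U_\nu)\,d\xi=\int_h^1\min(\psi/\delta,\Xi)\mu\,dy+O(\ep\Xi)$. The integral of $\mu$ over $Q\cap\{y>\ell\}$ tends to zero by \eqref{far}. Letting $\nu\to0$ and then $\Xi\to\infty$, we obtain
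\begin{equation}\label{init}
\int_0^\ell\!\int_0^\infty(1-U)\,d\xi\,dx\le C\ell^{3/2}\qquad(0<\ell\le1).
\end{equation}

\textsc{Step 4.} \emph{Identification.} Define $U_B$ by $U_B(x,\sqrt xf(\zeta))=f'(\zeta)$ for $\zeta\ge0$. It satisfies \eqref{pme} and \eqref{init}, and vanishes at $\xi=0$. We use Oleinik's uniqueness argument for the porous medium equation (see \cite{V}). Put
\[
G(x,\xi)=\frac12\int_0^x(U^2-U_B^2)\,dx'.
\]
By \eqref{pme}, $U-U_B-G_{\xi\xi}$ does not depend on $x$. By \eqref{init}, its mean over $(0,\ell)$ tends to zero with $\ell$ in the sense of distributions. So $G_{\xi\xi}=U-U_B$. The functions $G$, $G_x$, $G_{\xi\xi}$ are square integrable by \eqref{init}, and $G(x,0)=0$. Therefore
\[
\frac12\iint(U-U_B)(U^2-U_B^2)=\iint G_{\xi\xi}G_x=-\frac12\int_0^\infty G_\xi(1,\xi)^2d\xi\le0 .
\]
Hence $U=U_B$.

\textsc{Step 5.} \emph{Return to the variable $y$.} Along a subsequence, almost every $x$ is eventually good, and $U_\nu(x,\cdot)\to U_B(x,\cdot)$. By monotonicity, this convergence is uniform on $[0,\infty)$. In particular $\psi(x,h(x))/\delta\to0$.

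Define $h_\nu(x)$ so that $h_\nu(x)+\sqrt{\nu x}$ is the largest $y\le1$ at which $\psi=\sqrt{\nu x}\,f(1)$. Then $|h_\nu|\le Y$. By \eqref{wU}, $\psi$ solves the ordinary differential equation $\psi_y=U_B(x,\psi/\delta)+o(1)$ on $[h,1]$. As $U_B>0$ for $\xi>0$, it follows that
\[
\psi\big(x,h_\nu+\zeta\sqrt{\nu x}\big)/\sqrt{\nu x}\to f(\zeta)
\]
locally uniformly for $\zeta>0$. Now use \eqref{wU}, the monotonicity of $\psi$ on $[h,1]$, and $|\we|\le5\ep$ on $[0,h]$. They show that the supremum in (b), taken for $\we$, tends to zero for a.e.\ $x$. This supremum is bounded on good lines. It is $O(\Lambda)$ on the others, which have measure $\lea\ep$. So its integral tends to zero.

\textsc{Step 6.} \emph{The drag.} Let $g_B=f''(0)/\sqrt x$, so that $U_B^2/\xi\to2g_B$ as $\xi\to0$. Fix a cutoff $\eta$ and a small $\xi>0$. Choose $S\in(\xi\delta,2\xi\delta)$ by averaging in \eqref{Plim}, and apply Lemma \ref{film} with $S_1=\kappa$. Since $b\le C$,
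\[
\limsup_{\nu\to0}\Big(\int\eta(2\delta g)^{3/2}dx\Big)^{1/2}\le\max_{\xi\le\xi'\le2\xi}\Big(\int\eta\,\frac{U_B(x,\xi')^3}{\xi'^{\,3/2}}\,dx\Big)^{1/2}+C\xi^{1/4}.
\]
Let $\xi\to0$. Since $\eta$ can be localized near any point, every weak limit of $\delta g$ in $L^{3/2}_{\rm loc}(0,1)$ is at most $g_B$. Together with \eqref{ends}, this gives
\[
\limsup F/\sqrt\nu\le\int_0^1g_B\,dx=2f''(0).
\]

Conversely, by \eqref{line} and Step 5, on almost every line $\int_h^y\mu$ converges to $f'(\zeta)$, where $y=h_\nu+\zeta\sqrt{\nu x}$. By lower semicontinuity,
\[
\liminf\delta\int_0^1\mu^2dy\ge x^{-1/2}\int_0^\infty(f'')^2 .
\]
Fatou's lemma and \eqref{EW} give $\liminf F/\sqrt\nu\ge2\int_0^\infty(f'')^2$.

\textsc{Step 7.} \emph{Passage to $\we_\nu$.} Our sequence was arbitrary, so the conclusions of Steps 5 and 6 hold uniformly in $N\ge\nu^{-2}$. For fixed $\nu$, the solutions defining $\we_\nu$ converge weakly in $W^{1,2}(Q)$. By interpolation in $y$, they converge strongly in $L^2(0,1;C[0,1])$. Moreover $2F\to\mathcal F_\nu$, by Lemma \ref{limit}. Choosing $N=N(\nu)$ large enough, we obtain (b) and (c). Finally, \eqref{far} and Corollary \ref{crude}(ii) pass to the limit $N\to\infty$. Together with (c), they give (a). \qed

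\end{document}
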